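\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\s}{\sigma}
\newcommand{\fact}{{\normalfont\textsc{fact}}}
\newcommand{\qi}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\coarea}{coarea}
\DeclareMathOperator{\sarea}{semiarea}
\DeclareMathOperator{\cosarea}{cosemiarea}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\comaj}{comaj}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\coinv}{coinv}
\DeclareMathOperator{\Maj}{Maj}
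\DeclareMathOperator{\Comaj}{Comaj}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Coinv}{Coinv}
\DeclareMathOperator{\chr}{chr}
\DeclareMathOperator{\cochr}{cochr}
\DeclareMathOperator{\disp}{disp}
\DeclareMathOperator{\spann}{span}

\title[Minimal factorizations and weighted forests]{Minimal factorizations of arbitrary type and Mahonian statistics on weighted forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Irving and Rattan matched area statistics on minimal factorizations of the full cycle into cycles of equal length with major indices and inversions of edge-coloured forests. We remove the restriction on the factors. For arbitrary cycle types, a direct bijection takes all four of their statistics to major indices of vertex-weighted forests. The Bj\"orner--Wachs equidistribution fails for these forests, but we construct a second bijection taking area to a coloured inversion number. It applies to cycles of any prescribed lengths and, with semiarea in place of area, to permutations of any prescribed ranks. It also extends the theorems of Kreweras and Yan on parking functions. Finally, we prove that for four or more cycles the joint distribution of area and coarea is that of inversions and coinversions if and only if the cycles have equal length.
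\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to determine how far the correspondence of Irving and Rattan~\cite{IRk} between factorizations, forests and parking functions extends when the factors are no longer cycles of one length. We first describe the objects involved and recall what is known. The new results are stated in Sections~\ref{sec:main} and~\ref{sec:park}.

Our conventions follow~\cite{IRk}. Thus $[m,n]=\{m,\ldots,n\}$ and $[n]=[0,n]$, products of permutations are read from left to right, cycles begin with their least element, and $\s_N=(0\,1\,\cdots\,N)$. The \emph{rank} of a permutation is the least number of transpositions of which it is a product, so a $(k+1)$-cycle has rank $k$. We write $\qi{k}{x}=1+x+\cdots+x^{k-1}$.

A \emph{type} is a sequence $\Lambda=(\lambda^1,\ldots,\lambda^n)$ of nonempty integer partitions, and $N$ always denotes the sum of all their parts. The indices $1,\ldots,n$ are called \emph{labels}. Only their relative order matters, and we allow any finite set of positive integers in their place. If each $\lambda^i$ has a single part $k_i$, the type is \emph{simple} and is written $\bk=(k_1,\ldots,k_n)$. A simple type is \emph{constant} if all $k_i$ are equal.

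\subsection{Mahonian Statistics on Weighted Forests}

An edge of a rooted forest is written $(u,v)$, with $u$ the parent of $v$. A \emph{weighted forest} is a rooted forest in which each vertex $v$ has a label $\ell(v)$ and an integer weight $k_v\geq1$, and each edge $(u,v)$ has a colour $\kappa(u,v)\in[k_u-1]$. We require that the roots have distinct labels, and that children joined to the same parent by edges of the same colour have distinct labels. Let $\R_\Lambda$ be the set of weighted forests, up to isomorphism, in which the weights of the vertices labelled $i$ are the parts of $\lambda^i$. Such a forest is \emph{proper} if no edge joins equal labels.

For a simple type we identify vertices with their labels. The members of $\R_\bk$ are then equivalent to the multi-noded rooted trees of Du and Liu~\cite{DL}, and for constant $\bk$ they are the $k$-forests of~\cite{Yan,IRk}.

The \emph{hook} $H(v)$ is the subtree formed by $v$ and its descendants, and the \emph{hook length} $h(v)$ is its total weight. An edge $(u,v)$ is a \emph{descent} if $\ell(u)>\ell(v)$. Summing over edges, we set
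\begin{align*}
\maj(F)&=\sum_{\ell(u)>\ell(v)}h(v), &
\comaj(F)&=\sum_{\ell(u)\leq\ell(v)}h(v),\\
\chr(F)&=\sum \kappa(u,v)\,h(v), &
\cochr(F)&=\sum\bigl(k_u-1-\kappa(u,v)\bigr)h(v).
\end{align*}
Summing instead over all pairs $(u,v)$ in which $v\neq u$ is a descendant of $u$, we set
\[
\inv(F)=\sum_{\ell(u)>\ell(v)}k_v,\qquad
\coinv(F)=\sum_{\ell(u)\leq\ell(v)}k_v.
\]
The coloured versions of these statistics are
\begin{align*}
\Maj&=\maj+\chr, & \Comaj&=\comaj+\cochr,\\
\Inv&=\inv+\chr, & \Coinv&=\coinv+\cochr.
\end{align*}
For $\bk=(1,\ldots,1)$ we recover the inversion number of Mallows and Riordan~\cite{MR} and the major index of Bj\"orner and Wachs~\cite{BW}. For $\bk=(k,\ldots,k)$ each statistic is $k$ times its counterpart in~\cite{IRk}; for instance $\Maj=k\cdot\maj_k$. Weighted hook lengths already appear in~\cite{IRk} as a device within a proof.

\subsection{Minimal Factorizations of Arbitrary Type}\label{sec:facts}

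A factorization $\s_N=\pi_1\cdots\pi_n$ is \emph{minimal} if the ranks of its factors sum to $N$. Let $\F_\Lambda$ be the set of factorizations of $\s_N$ into cycles, grouped into $n$ consecutive blocks, such that the cycles of block $i$ have strictly increasing least elements and their ranks are, in some order, the parts of $\lambda^i$. The cycles of block $i$ are given the label $i$. We call $f\in\F_\Lambda$ \emph{proper} if each block consists of disjoint cycles.

This definition covers three familiar families.
\begin{enumerate}
\item[(i)] \emph{Prescribed cycle lengths.} The set $\F_\bk$ consists of the minimal factorizations whose $i$-th factor is a $(k_i+1)$-cycle.
\item[(ii)] \emph{Prescribed cycle types.} Multiplying out the blocks identifies the proper members of $\F_\Lambda$ with the minimal factorizations $\pi_1\cdots\pi_n$ in which the nontrivial cycles of $\pi_i$ have ranks $\lambda^i$. Every minimal factorization without identity factors arises in this way.
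\item[(iii)] \emph{Prescribed ranks.} A permutation has a unique expression $(a_1\,b_1)\cdots(a_j\,b_j)$ with $a_i<b_i$ and $a_1<\cdots<a_j$. Here $j$ is its rank, and the $a_i$ are the points that are not largest in their cycles. (Left multiplication by $(a\,b)$ inserts a fixed point $a$ just after $b$.) So for $\Lambda=(1^{\mu_1},\ldots,1^{\mu_n})$, the whole of $\F_\Lambda$ is identified with the minimal factorizations into permutations of ranks $\mu_1,\ldots,\mu_n$.
\end{enumerate}
Family (ii) was enumerated by Goulden and Jackson~\cite{GJ}. Family (iii) is equivalent to the rank-selected chains of noncrossing partitions studied by Stanley~\cite{Stan}. For family (i) we shall use the count
\begin{equation}\label{eq:count}
|\F_\bk|=|\R_\bk|=(N+1)^{n-1},
\end{equation}
for which we refer to Du and Liu~\cite{DL}, who give a bijective proof and an account of its history. A multivariate refinement in a different direction is due to Biane and Josuat-Verg\`es~\cite{BJV}.

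Write the cycles of $f\in\F_\Lambda$ as $\tau_u=(a_u^0\,\cdots\,a_u^{k_u})$, with $u$ in some index set. We define
\begin{align*}
\area(f)&=\binom N2-\sum_u\binom{k_u}{2}-\sum_u k_ua_u^0,\\
\coarea(f)&=\sum_u k_u(a_u^{k_u}-1)-\binom N2-\sum_u\binom{k_u}{2},\\
\sarea(f)&=\binom N2-\sum_u\sum_{g=1}^{k_u}a_u^{g-1},\\
\cosarea(f)&=\sum_u\sum_{g=1}^{k_u}(a_u^g-1)-\binom N2.
\end{align*}
For constant types these are the four \emph{area statistics} of~\cite{IRk}. In our notation, Theorem~1.2 and Corollary~1.3 of that paper read as follows.

\begin{theorem}[\cite{IRk}]\label{thm:old}
Let $\bk$ be constant. There is a bijection $\F_\bk\to\R_\bk$ taking the four area statistics, in the order above, to $(\Maj,\Comaj,\maj,\comaj)$, and each difference $a_i^{k_i}-a_i^0$ to $h(i)$. There is another taking the area statistics to $(\Inv,\Coinv,\inv,\coinv)$.
\end{theorem}

The second bijection is deduced from the first by the theorem of Bj\"orner and Wachs~\cite{BW} that $\maj$ and $\inv$ are equidistributed over the labellings of a fixed forest. Bijective proofs of that theorem are given in~\cite{LW,GP}.

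\subsection{Main Results}\label{sec:main}

The first half of Theorem~\ref{thm:old} holds with no hypothesis on the factors.

\begin{theorem}\label{thm:maj}
For every type $\Lambda$ there is an explicit bijection $\phi:\F_\Lambda\to\R_\Lambda$ such that $F=\phi(f)$ satisfies
\begin{align*}
\area(f)&=\Maj(F), & \coarea(f)&=\Comaj(F),\\
\sarea(f)&=\maj(F), & \cosarea(f)&=\comaj(F).
\end{align*}
Each cycle $(a^0\,\cdots\,a^k)$ of $f$ is increasing, and corresponds to a vertex of $F$ with the same label, with weight $k$, and with hook length $a^k-a^0$. Moreover, $f$ is proper if and only if $F$ is proper.
\end{theorem}

The second half is more delicate. The statistics $\maj$ and $\inv$ already have different distributions on $\R_{(1,1,2)}$, by~\eqref{eq:three} below, so the earlier deduction is unavailable. It turns out that the colours exactly compensate for the discrepancy.

\begin{theorem}\label{thm:inv}
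For every type $\Lambda$ there is an explicit bijection $\hat\phi:\F_\Lambda\to\R_\Lambda$ with
\[
\area(f)=\Inv(\hat\phi(f)).
\]
For constant types, $\hat\phi$ takes the four area statistics to $(\Inv,\Coinv,\inv,\coinv)$. For every simple type there is also an explicit bijection taking $\coarea$ to $\Coinv$.
\end{theorem}

One would like a single bijection to handle area and coarea together for every simple type. Our third result says exactly when this is possible.

\begin{theorem}\label{thm:joint}
Let $\bk=(k_1,\ldots,k_n)$. The pair $(\area,\coarea)$ on $\F_\bk$ has the same joint distribution as $(\Inv,\Coinv)$ on $\R_\bk$ if and only if $n\leq3$ or $\bk$ is constant.

The four area statistics have the same joint distribution as $(\Inv,\Coinv,\inv,\coinv)$ if and only if $n\leq2$, or $n=3$ and $k_1=k_3$, or $\bk$ is constant.
\end{theorem}

These theorems are proved in Sections~\ref{sec:maj}, \ref{sec:inv} and~\ref{sec:joint}, respectively.

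Let us record two consequences of Theorem~\ref{thm:inv}. The first is a formula for the area enumerator, which is evidently symmetric in $k_1,\ldots,k_n$. When all $k_i=1$ it is the classical relation between inversions and connected graphs~\cite{MR}. It is proved in Section~\ref{sec:graphs}.

\begin{corollary}\label{cor:graphs}
Let $\bk=(k_1,\ldots,k_n)$ and put $k_0=1$. Then
\[
\prod_{i=1}^n(q^{k_i}-1)\sum_{f\in\F_\bk}q^{\area(f)}
=\sum_G\ \prod_{ij\in E(G)}(q^{k_ik_j}-1),
\]
where $G$ ranges over the connected simple graphs on $[n]$.
\end{corollary}

For the second, let $\pi_1\cdots\pi_n$ be a minimal factorization, with semiarea defined through~(ii). Its cycles are increasing, so its semiarea is $\binom N2$ minus the sum of the non-largest entries of all its cycles. This is the area of the corresponding factorization in~(iii). Since forests with all weights $1$ have only one colour, we obtain the following.

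\begin{corollary}\label{cor:ranks}
Let $\mu_1,\ldots,\mu_n$ be positive integers with sum $N$. The minimal factorizations of $\s_N$ into permutations of ranks $\mu_1,\ldots,\mu_n$ are in bijection with the rooted forests having $\mu_i$ vertices labelled $i$, in which no two roots and no two siblings share a label. The bijection takes semiarea to the ordinary number of inversions.
\end{corollary}

Ranks cannot be refined to cycle types here; that is, $\hat\phi$ cannot be made to preserve properness. For $\Lambda=((1),(1,1))$ the proper factorizations are $(1\,3)\cdot(0\,1)(2\,3)$ and $(0\,2)\cdot(0\,3)(1\,2)$. Their areas are $0$ and $2$, whereas the two proper forests have $0$ and $1$ inversions.

\subsection{Weighted Parking Functions}\label{sec:park}

A sequence of $N$ nonnegative integers is a \emph{parking function} if its $j$-th smallest entry is less than $j$ for all $j$. We use the theorem of Stanley~\cite{Stan} and Biane~\cite{Biane} that
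\begin{equation}\label{eq:SB}
(a_1\,b_1)\cdots(a_N\,b_N)\longmapsto(a_1,\ldots,a_N)
\end{equation}
is a bijection from the factorizations of $\s_N$ into $N$ transpositions to the parking functions of length $N$.

Borrowing a term from Bertoin and Miermont~\cite{BM}, we call a triple $(i,k,a)$ a \emph{caravan}. It represents a group of $k$ cars, labelled $i$, that all prefer spot $a$. Let $\p_\Lambda$ consist of the sets $P$ of caravans such that those labelled $i$ have sizes $\lambda^i$ and distinct preferences, and the preferences of all $N$ cars form a parking function. The \emph{displacement} of $P$ is
\[
\disp(P)=\binom N2-\sum_{(i,k,a)\in P}\left(\binom k2+ka\right).
\]
For constant types these are the $k$-parking functions, with displacement scaled by $k$.

\begin{proposition}\label{prop:park}
Replacing each cycle by the triple consisting of its label, rank and least element is a bijection $L:\F_\Lambda\to\p_\Lambda$, and $\area(f)=\disp(L(f))$.
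\end{proposition}

\begin{proof}
We reduce to~\eqref{eq:SB}, as is done for constant types in~\cite{IRk}. Given $P\in\p_\Lambda$, sort its caravans by label and then by preference, and list the preferences of the $N$ cars in this order. Consider the factorization corresponding to this list under~\eqref{eq:SB}. Its transpositions are distinct, since they form a connected graph on $N+1$ points. Hence the transpositions belonging to a caravan $(i,k,a)$ have product
\[
(a\,b_1)(a\,b_2)\cdots(a\,b_k)=(a\,b_1\,\cdots\,b_k).
\]
These cycles form a preimage of $P$. Expanding any preimage by the same identity gives a factorization into transpositions with the same list, so the preimage is unique. The last claim holds by definition.
\end{proof}

\begin{corollary}\label{cor:park}
For every type $\Lambda$, the bijection $\hat\phi\circ L^{-1}$ shows that
\[
\sum_{P\in\p_\Lambda}q^{\disp(P)}=\sum_{F\in\R_\Lambda}q^{\Inv(F)}.
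\]
\end{corollary}

This is the theorem of Kreweras~\cite{Krew} for $\bk=(1,\ldots,1)$, and that of Yan~\cite{Yan} for constant $\bk$. Other generalizations of those theorems concern graphical~\cite{PYY} and vector~\cite{GaH} parking functions. There the preferences are summed without weights and an inversion is counted according to the parent of its upper vertex, so the statistics differ from ours on both sides.

We end the introduction by considering other full cycles $\s$ on $[N]$. In~\cite{IR1} it is shown that~\eqref{eq:SB} remains a bijection when $\s$ is \emph{unimodal}, meaning that its entries rise from $0$ to $N$ and then fall. The proof of Proposition~\ref{prop:park} applies unchanged to such $\s$, so by Corollary~\ref{cor:park} the first assertion of Theorem~\ref{thm:inv} holds for every unimodal cycle. It is asked in~\cite[Section~2.2]{IR1} which unimodal cycles also retain the joint distribution. This has a short answer.

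\begin{proposition}
The distribution of $(\area,\coarea)$ over the factorizations of a full cycle $\s$ into $N$ transpositions is the same as for $\s_N$ if and only if $\s=\s_N^{\pm1}$.
\end{proposition}

\begin{proof}
Reversing the order of the factors gives sufficiency. For necessity, note that $\area+\coarea=\sum_i(b_i-a_i-1)$ vanishes precisely when the factors are the $N$ adjacent transpositions in some order. By Theorem~\ref{thm:maj}, $\s_N$ has exactly one such factorization, corresponding to the edgeless forest. If $\s$ has exactly one, then no two consecutive factors in it commute. So the distinct numbers $a_1,\ldots,a_N$ satisfy $|a_{i+1}-a_i|=1$. They are therefore monotone, and $\s=\s_N^{\pm1}$.
\end{proof}

\section{The main bijection for arbitrary type}\label{sec:maj}

The forest $\phi(f)$ will record how the intervals $[a_u^0,a_u^{k_u}]$ are nested. This is the dual construction of~\cite{GY,IRk}, which for transpositions also occurs in the work of Igusa and Sen~\cite{IS}. It is convenient to build the inverse map directly.

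\subsection{Spans and Gaps}

An interval $[s,t]$ has \emph{length} $t-s$, and is \emph{tiled} by intervals of the form $[s,s_1],[s_1,s_2],\ldots,[s_j,t]$. Fix $F\in\R_\Lambda$. Call a child $v$ of $u$ a \emph{left child} if $\ell(v)<\ell(u)$, and a \emph{right child} otherwise. Working down from the roots, we give each vertex $u$ an interval $\spann(u)$ of length $h(u)$ as follows.
\begin{enumerate}
\item The spans of the roots tile $[0,N]$, in decreasing order of label.
\item The span of $u$ is tiled by $k_u$ \emph{gaps} $[a_u^{g-1},a_u^g]$, for $1\leq g\leq k_u$.
\item Gap $g$ holds the children of $u$ attached with colour $k_u-g$. It is tiled by the spans of the left children in decreasing order of label, then a unit interval $[d_u^g,d_u^g+1]$, and then the spans of the right children in decreasing order of label.
\end{enumerate}
The lengths are consistent, since $h(u)$ is $k_u$ plus the hook lengths of the children of $u$. We call this assignment the \emph{layout} of $F$, and put $\tau_u=(a_u^0\,\cdots\,a_u^{k_u})$.

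\begin{lemma}\label{lem:layout}
The layout has the following properties.
\begin{enumerate}
\item[(a)] For $v\neq u$, we have $\spann(v)\subseteq\spann(u)$ if and only if $v$ is a descendant of $u$. In all cases $\tau_u$ and $\tau_v$ have at most one point in common.
\item[(b)] Let $v$ be a descendant of $u$. If their spans have the same left endpoint then $\ell(v)<\ell(u)$. If they have the same right endpoint then $\ell(v)\geq\ell(u)$.
\item[(c)] The numbers $d_u^g$ are $0,1,\ldots,N-1$ in some order.
\end{enumerate}
\end{lemma}

\begin{proof}
The span of a descendant of $u$ lies in a gap of $u$, and the unit interval makes it miss at least one end of that gap. Spans of distinct roots or siblings share at most one point, and hence so do the spans of any two incomparable vertices. This gives (a). In (b), a common left (respectively, right) endpoint forces every edge on the path from $u$ to $v$ to lead to a left (right) child. Finally, the unit intervals tile $[0,N]$, which is (c).
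\end{proof}

\subsection{Defining the Bijection}

By (a) and (b), cycles with the same label have different least elements. Let $\fact(F)$ be the list of all the cycles $\tau_u$, sorted by label and then by least element. The cycles determine the spans and gaps, and hence by (a) the edges and colours of $F$. Thus $\fact$ is injective on $\R_\Lambda$.

\begin{lemma}\label{lem:simple}
For a simple type, $\fact$ is a bijection from $\R_\bk$ to $\F_\bk$.
\end{lemma}

\begin{proof}
By injectivity and~\eqref{eq:count}, it suffices to show that the product of $\fact(F)$ is $\s_N$. Write $c[s,t]=(s\ \,s{+}1\,\cdots\,t)$, so that $c[t,t']\,c[s,t]=c[s,t']$ for $s\leq t\leq t'$. Let $\Pi(u)$ be the product of the cycles of $H(u)$ in order of label. We prove by induction that $\Pi(u)=c[a_u^0,a_u^{k_u}]$.

Suppose first that this holds for vertices $v_1>\cdots>v_j$ whose spans tile $[s,t]$ from left to right. Cycles from two different hooks $H(v_i)$ are disjoint unless they come from consecutive hooks $H(v_i)$, $H(v_{i+1})$ and contain the common endpoint of the two spans. In that case Lemma~\ref{lem:layout}(b) shows that the first has label at least $v_i$ and the second at most $v_{i+1}$. By commuting disjoint cycles we conclude that
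\begin{equation}\label{eq:chain}
\prod_{w\in H(v_1)\cup\cdots\cup H(v_j)}\tau_w=\Pi(v_j)\cdots\Pi(v_1)=c[s,t],
\end{equation}
where the product on the left is in order of label.

Now assume the claim for the children of $u$, and drop the subscript $u$. Divide the descendants of $u$ into a left group and a right group for each gap, according to the child whose hook contains them. The groups of gap $g$ occupy $[a^{g-1},d^g]$ and $[d^g+1,a^g]$. So a cycle in one group can meet $\tau_u$, or a cycle in another group, only at an entry of $\tau_u$, and two groups on the same side do not meet at all. By Lemma~\ref{lem:layout}(b), a cycle containing an entry of $\tau_u$ has label less than $u$ if it is in a left group, and greater than $u$ if it is in a right group. Commuting disjoint cycles and applying~\eqref{eq:chain} gives
\[
\Pi(u)=\prod_g c[a^{g-1},d^g]\ \cdot\ \tau_u\ \cdot\ \prod_g c[d^g+1,a^g].
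\]
The three terms on the right send $d^g\mapsto a^{g-1}\mapsto a^g\mapsto d^g+1$. Every other point of $[a^{g-1},a^g-1]$ is moved just once, and is increased by $1$. The point $a^{k_u}$ goes to $a^0$. This completes the induction, and~\eqref{eq:chain} applied to the roots finishes the proof.
\end{proof}

\begin{proposition}\label{prop:general}
For every type, $\fact$ is a bijection from $\R_\Lambda$ to $\F_\Lambda$, and $\fact(F)$ is proper if and only if $F$ is proper.
\end{proposition}

\begin{proof}
Given $F\in\R_\Lambda$, let $F'$ be the forest of simple type obtained by relabelling the vertices $1,2,\ldots$ in the order of $\fact(F)$. A child with the same label as its parent has a larger left endpoint, so it remains a right child in $F'$. All other comparisons used in the layout are between distinct labels, and are unchanged. Hence $F$ and $F'$ have the same layout, and $\fact(F)\in\F_\Lambda$ by Lemma~\ref{lem:simple}.

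Conversely, let $f\in\F_\Lambda$. Ignoring its blocks, we have $f=\fact(F')$ for a forest $F'$ of simple type. Let $i<j$ be vertices of $F'$ whose cycles lie in one block, so that $a_i^0<a_j^0$. Then $j$ is not the parent of $i$. They are not both roots, since $j$ would lie to the left of $i$. For the same reason, if they were children of $u$ in the same gap we would need $i<u<j$. But then $u$ would lie in the block of its smaller child $i$, which we have just excluded. It follows that relabelling each vertex by its block gives a forest $F\in\R_\Lambda$ with the same layout as $F'$. So $\fact$ is surjective.

If a child $v$ has the same label as its parent $u$, then its span comes last in its gap, and $\tau_v$ meets $\tau_u$. Hence $\fact(F)$ is not proper. Suppose instead that $F$ is proper. Then every way of breaking ties between labels gives the same layout. By Lemma~\ref{lem:simple}, the cycles in a block can be permuted freely without changing the product, so any two of them commute. Cycles with exactly one common point do not commute. By Lemma~\ref{lem:layout}(a), the cycles of a block are therefore disjoint.
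\end{proof}

\subsection{Proof of Theorem~\ref{thm:maj}}

Let $\phi=\fact^{-1}$ and $f=\fact(F)$. Only the four identities remain to be checked. In gap $g$ of $u$, the left children have total hook length $d_u^g-a_u^{g-1}$ and the right children have total hook length $a_u^g-1-d_u^g$. Summing over $u$ and $g$, and using Lemma~\ref{lem:layout}(c), we get $\maj(F)=\sarea(f)$ and $\comaj(F)=\cosarea(f)$.

Next, the definitions give
\begin{align*}
\area(f)-\sarea(f)&=\sum_u\sum_{g=1}^{k_u}\bigl(a_u^{g-1}-a_u^0-(g-1)\bigr),\\
\coarea(f)-\cosarea(f)&=\sum_u\sum_{g=1}^{k_u}\bigl(a_u^{k_u}-a_u^g-(k_u-g)\bigr).
\end{align*}
The summands are the total hook lengths of the children of $u$ in the gaps before and after gap $g$, respectively. A child of colour $\kappa$ lies in gap $k_u-\kappa$. It is thus counted $\kappa$ times in the first sum and $k_u-1-\kappa$ times in the second, so the sums are $\chr(F)$ and $\cochr(F)$. \qed

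\begin{example}
Let $\bk=(2,1,2,1)$, and let $F$ have the edge $(3,1)$ of colour $1$ and the edges $(3,4)$ and $(1,2)$ of colour $0$. The spans of $1,2,3,4$ are $[0,3]$, $[2,3]$, $[0,6]$, $[5,6]$, and
\[
\fact(F)=(0\,1\,3)(2\,3)(0\,4\,6)(5\,6).
\]
Its area statistics are $(6,4,3,2)$. In agreement with this, $F$ has $\maj=\chr=3$ and $\comaj=\cochr=2$.
\end{example}

\section{From major index to inversions}\label{sec:inv}

We compare $\Maj$ and $\Inv$ by shifting the labels cyclically. This idea is familiar from Han's transformation on words~\cite{Han}, and cyclic codes for forests appear in~\cite{GP}. The difficulty here is that a shift changes the type. We overcome it by passing through parking functions, whose definition does not involve the order of the labels.

\subsection{Changing the Order of the Labels}

For a total order $\prec$ on labels, let $\Maj^\prec$ denote $\Maj$ with descents taken relative to $\prec$.

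\begin{lemma}\label{lem:reorder}
For every type $\Lambda$ and every total order $\prec$ on its labels, there is an explicit bijection $\theta:\R_\Lambda\to\R_\Lambda$ with $\Maj(\theta(F))=\Maj^\prec(F)$. If $\Lambda$ is constant, then $\theta$ only permutes labels.
\end{lemma}

\begin{proof}
Let $\rho$ be the permutation of the labels for which $i\prec j$ if and only if $\rho(i)<\rho(j)$. It acts on types, forests and sets of caravans by relabelling, and
\[
\Maj(\rho F)=\Maj^\prec(F),\qquad \disp(\rho P)=\disp(P).
\]
If $\rho\Lambda=\Lambda$, as happens for constant types, take $\theta=\rho$. Otherwise let $\theta$ be the composite
\[
\R_\Lambda\xrightarrow{\ \rho\ }\R_{\rho\Lambda}
\xrightarrow{\ L\circ\phi^{-1}\ }\p_{\rho\Lambda}
\xrightarrow{\ \rho^{-1}\ }\p_\Lambda
\xrightarrow{\ \phi\circ L^{-1}\ }\R_\Lambda .
\]
This has the required property by Theorem~\ref{thm:maj} and Proposition~\ref{prop:park}.
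\end{proof}

Now let $T$ be a weighted tree whose root has label $r$. For each colour $c$, let $T_c$ be the weighted forest formed by the hooks attached to the root with colour $c$, and let $w(T_c)$ be its total weight. Put
\[
b(T)=\sum_{v:\,\ell(v)<r}k_v+\sum_c c\,w(T_c).
\]
Let $\prec_r$ be the order obtained from the usual one by moving the labels less than $r$ to the end.

\begin{lemma}\label{lem:rotate}
With this notation,
\[
\Maj(T)=b(T)+\sum_c\Maj^{\prec_r}(T_c)
\qquad\text{and}\qquad
\Inv(T)=b(T)+\sum_c\Inv(T_c).
\]
\end{lemma}

\begin{proof}
The second identity simply separates out the terms involving the root. For the first, observe that $\maj(T)$ is the sum over $v$ of $k_v$ times the number of descents on the path from the root to $v$. Call a label \emph{low} if it is less than $r$, and \emph{high} otherwise. An edge from high to low is a descent for $<$ only, an edge from low to high is a descent for $\prec_r$ only, and the orders agree on all other edges. The path starts high, so it has one more descent for $<$ than for $\prec_r$ if $\ell(v)$ is low, and equally many otherwise. Finally, no edge leaving the root is a descent for $\prec_r$, and the colours of these edges contribute $\sum_c c\,w(T_c)$.
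\end{proof}

\subsection{Proof of Theorem~\ref{thm:inv}}

We define a type-preserving bijection $\xi$ on weighted forests, with $\Inv(\xi(F))=\Maj(F)$, by induction on the number of vertices. It fixes the empty forest.

For a tree $T$ as above, obtain $\xi(T)$ by keeping the root and replacing each $T_c$ with $\xi(\theta(T_c))$, where $\theta$ is taken for the order $\prec_r$. Once the label and weight of the root and the types $\Lambda_c$ of the $T_c$ are fixed, the possible trees are parametrized by $\prod_c\R_{\Lambda_c}$, and $b(T)$ is constant on them. So $\xi$ permutes these trees, and Lemmas~\ref{lem:reorder} and~\ref{lem:rotate} give
\[
\Inv(\xi(T))=b(T)+\sum_c\Maj(\theta(T_c))=b(T)+\sum_c\Maj^{\prec_r}(T_c)=\Maj(T).
\]
For a general forest, apply $\xi$ to each component. The roots keep their labels and both statistics are additive over components, so the induction is complete. We take $\hat\phi=\xi\circ\phi$.

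If the type is constant, then $\xi$ only permutes labels. It therefore preserves $\chr$, $\cochr$ and the quantity
\begin{equation}\label{eq:depth}
\maj+\comaj=\sum_{(u,v)\in E(F)}h(v)=\inv+\coinv,
\end{equation}
and the other three identities follow.

For a simple type, let $\omega$ be the \emph{reversal} that changes each label $i$ to $n+1-i$ and each colour $\kappa(u,v)$ to $k_u-1-\kappa(u,v)$, with every vertex keeping its weight. It reverses $\bk$, and exchanges $\Maj$ with $\Comaj$ and $\Inv$ with $\Coinv$. Hence $\omega\circ\xi\circ\omega\circ\phi$ takes $\coarea$ to $\Coinv$. \qed

\begin{example}
Let $\bk=(1,1,2)$ and let $T$ be the path $2\to1\to3$, so that $\Maj(T)=3$. Here $T_0$ is the edge $1\to3$, and $\rho$ exchanges the labels $1$ and $3$. We find $\fact(\rho T_0)=(0\,1\,2)(0\,3)$, in which both caravans prefer spot $0$. Restoring the labels leads to $(0\,1)(0\,2\,3)$, whose forest is the edge $3\to1$ with colour $1$. Thus $\xi(T)$ is the path $2\to3\to1$ with colours $0$ and $1$. It has $\inv=2$ and $\chr=1$.
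\end{example}

\subsection{Proof of Corollary~\ref{cor:graphs}}\label{sec:graphs}

For nonempty $B\subseteq[n]$, put $k_B=\sum_{i\in B}k_i$ and let $C_B$ be the sum of $\prod_{ij\in E(G)}(q^{k_ik_j}-1)$ over the connected graphs $G$ on $B$. Deleting any one vertex $r\in B$ shows that
\begin{equation}\label{eq:delete}
C_B=\sum_{\mathcal A}\prod_{A\in\mathcal A}(q^{k_rk_A}-1)\,C_A,
\end{equation}
where $\mathcal A$ ranges over the set partitions of $B\setminus\{r\}$. For $B\subseteq[1,n]$, let $J_B$ be the sum of $q^{\Inv}$ over the weighted trees on $B$, and let $Q_B=\prod_{i\in B}(q^{k_i}-1)$. By Lemma~\ref{lem:rotate},
\[
J_B=\sum_{r\in B}q^{k_{B\cap[1,r-1]}}\sum_{\mathcal A}\prod_{A\in\mathcal A}\qi{k_r}{q^{k_A}}J_A,
\]
where $k_\varnothing=0$. We claim that $Q_BJ_B=(q^{k_B}-1)C_B$. Assuming this for smaller sets, \eqref{eq:delete} gives
\[
Q_BJ_B=C_B\sum_{r\in B}q^{k_{B\cap[1,r-1]}}(q^{k_r}-1),
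\]
and the sum telescopes to $q^{k_B}-1$. Splitting forests into components and applying~\eqref{eq:delete} with $r=0$ now yields $Q_{[1,n]}\sum_{F\in\R_\bk}q^{\Inv(F)}=C_{[n]}$. The result follows from Theorem~\ref{thm:inv}. \qed

\section{The joint distribution}\label{sec:joint}

Throughout this section the type $\bk$ is simple. Let $D(F)=\sum k_uk_v$, summed over all pairs in which $v\neq u$ is a descendant of $u$. Then $D(F)=\sum_{(u,v)\in E(F)}k_uh(v)$, so~\eqref{eq:depth} gives $\Maj+\Comaj=D=\Inv+\Coinv$. By Theorem~\ref{thm:maj}, the pairs $(\area,\coarea)$ and $(\Inv,\Coinv)$ are equidistributed exactly when
\[
\Delta(q,z)=\sum_{F\in\R_\bk}\bigl(q^{\Maj(F)}-q^{\Inv(F)}\bigr)z^{D(F)}
\]
vanishes. The map $\omega$ shows that this condition is unaffected by reversing $\bk$.

\subsection{Tame Forests and Forks}

Call $F$ \emph{tame} if, for every non-root vertex $v$, the hook $H(v)$ has at most two vertices or has all its weights equal. The \emph{shape} of $F$ is the underlying rooted forest, without labels, weights or colours.

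\begin{lemma}\label{lem:tame}
The tame forests of any given shape contribute $0$ to $\Delta$.
\end{lemma}

\begin{proof}
Fix the roots and, for each root, the vertex sets, shapes and attaching colours of the hooks at its children. Among tame forests these data determine $D$ and the terms $b(T)$ of Lemma~\ref{lem:rotate}, while the hooks themselves vary independently. So it suffices to show that $\Maj^\prec$ and $\Inv$ are equidistributed over the trees of a given shape on a set $A$, whenever $A$ has constant weight or two elements. In the first case use $\xi\circ\theta$, which only permutes labels. If $A=\{i,j\}$ then, whatever the order, both statistics have generating function
\[
1+q^{k_ik_j}+\sum_{0<c<k_i}q^{ck_j}+\sum_{0<c<k_j}q^{ck_i}.\qedhere
\]
\end{proof}

A \emph{fork} is a forest whose only edges are $(r,v)$, $(v,c)$ and $(v,d)$. We call $\{r,v\}$ its \emph{stem} and $c,d$ its \emph{tips}. It has
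\begin{equation}\label{eq:forkD}
D=k_rk_v+(k_r+k_v)(k_c+k_d).
\end{equation}

\begin{lemma}\label{lem:fork}
If every fork that is not tame has $D\geq\delta$, then the coefficient of $z^\delta$ in $\Delta$ is the sum of $q^{\Maj}-q^{\Inv}$ over all forks with $D=\delta$.
\end{lemma}

\begin{proof}
A forest $F$ that is not tame has an edge $(r,v)$ and two descendants $c,d$ of $v$ such that $k_v,k_c,k_d$ are not all equal. The fork on these vertices is not tame, and $D(F)$ is at least~\eqref{eq:forkD}, with equality only if $F$ is a fork. So every forest with $D=\delta$ is tame or a fork. The tame forests that are not forks contribute nothing, by Lemma~\ref{lem:tame}.
\end{proof}

Summing $q^{\chr}$ over the colourings of a fork gives
\[
W=\qi{k_r}{q^{k_v+k_c+k_d}}\,\qi{k_v}{q^{k_c}}\,\qi{k_v}{q^{k_d}},
\]
a polynomial with constant term $1$. Fix four vertices $p_1<p_2<p_3<p_4$ and put $x_i=q^{k_{p_i}}$. The forks on these vertices with stem $\{p_i,p_j\}$ all have the same value of $D$. Evaluating $\maj$ and $\inv$ directly, we find that the sum of $q^{\Maj}-q^{\Inv}$ over them is given by row $ij$ of the following table. In each row, $W_2$ and $W_3$ denote the value of $W$ when $r=p_2$ and $r=p_3$, respectively. Forks with $r=p_1$ or $r=p_4$ have $\maj=\inv$.
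\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|l|c}
ij & \text{contribution} & \text{lowest term}\\ \hline
12 & -x_1(1-x_3x_4)W_2 & -x_1\\
13 & -x_1x_2(1-x_4)W_3 & -x_1x_2\\
14 & 0 & \\
23 & x_1(1-x_1)W_2-x_1^2x_2(1-x_4)W_3 & x_1\\
24 & x_1x_3(1-x_1)W_2 & x_1x_3\\
34 & x_1x_2(1-x_1x_2)W_3 & x_1x_2
\end{array}
\end{equation}

\subsection{The Lightest Vertices}

Let $m=\min_ik_i$ and $M=\{i:k_i=m\}$. The coefficient of $q^m$ in $\Delta$ has a positivity property that severely restricts $M$.

\begin{lemma}\label{lem:light}
Suppose $\Delta=0$ and $v\in M$. Then $M$ contains every $j$ with $v+2\leq j\leq n-1$ or $2\leq j\leq v-2$.
\end{lemma}

\begin{proof}
Each of $\maj$, $\inv$ and $\chr$ is either $0$ or at least $m$. The first two vanish on the same forests, namely the increasing ones, and these contribute nothing to $\Delta$. Taking the coefficient of $q^m$ and differentiating at $z=1$, we obtain
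\begin{equation}\label{eq:moment}
\sum_{\maj(F)=m}D(F)=\sum_{\inv(F)=m}D(F),
\end{equation}
where both sums are over forests with all colours $0$.

If $\maj(F)=m$, then $F$ has a single descent, and it leads to a leaf $v\in M$. Let $u$ be the ancestor of $v$ nearest the root among those greater than $v$. If $\inv(F)=m$, then $F$ has a single inversion $(u,v)$, and $v\in M$. In either case let $B$ be the set of descendants of $u$ other than $v$, let $G$ be the forest induced on $B\cup\{v\}$, and let $F_0$ be the forest on the remaining vertices.

The same data $(v,u,B,F_0)$ occur in both cases: $v\in M$, $u>v$, $B\subseteq[u+1,n]$, and $F_0$ is any increasing forest on the remaining vertices in which $u$ is a leaf with all ancestors less than $v$. Given these data, $G$ is an arbitrary increasing forest on $B\cup\{v\}$, where $v$ is regarded as the largest element in the first case and as the smallest in the second. The number of choices for $G$ is the same, and $D(F)-D(G)$ depends only on the data.

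In a uniformly random increasing forest, each vertex independently chooses an earlier vertex as its parent or becomes a root, all choices being equally likely. For $i<j$, the first ancestor of the $j$-th vertex among the first $i$ vertices is thus equally likely to be any one of them or not to exist. So the $i$-th vertex is an ancestor of the $j$-th with probability $1/(i+1)$. Let $w_1,w_2,\ldots$ be the weights of the elements of $B$, in order of label. The mean of $D(G)$ in the first case exceeds that in the second by
\[
\sum_{i<j}w_iw_j\Bigl(\frac1{i+1}-\frac1{i+2}\Bigr)
-m\sum_jw_j\Bigl(\frac12-\frac1{j+1}\Bigr)
=\sum_{i<j}\frac{(w_i-m)\,w_j}{(i+1)(i+2)}\geq0 .
\]
By~\eqref{eq:moment}, equality holds for all data. Choosing $u=v+1$, $B=\{j,n\}$ and $F_0$ edgeless gives $k_j=m$ for $v+2\leq j\leq n-1$. The other range follows by reversal.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:joint}}

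If $n\leq3$ or $\bk$ is constant, then every forest is tame and $\Delta=0$ by Lemma~\ref{lem:tame}. Suppose now that $n\geq4$, that $\bk$ is not constant, and that $\Delta=0$. We seek a contradiction.

If $n\geq6$, we may assume after reversal that $M$ contains some $v\leq n-3$. Lemma~\ref{lem:light} then gives $n-1\in M$, and hence $2,3\in M$. If $n=5$, the lemma shows that $|M|\geq3$ when $M$ contains $1$ or $5$, and that $2\in M$ if and only if $4\in M$. The following four cases are therefore exhaustive.

\medskip\noindent\emph{Case 1: $|M|\geq3$.}
Let $m'$ be the least weight exceeding $m$, and take $\delta=3m^2+2mm'$. By~\eqref{eq:forkD}, a fork whose four weights are not all $m$ has $D\geq\delta$. The forks with $D=\delta$ are those with one tip of weight $m'$ and three vertices in $M$. They all have the same $W$, and Lemma~\ref{lem:fork} applies.

Let $n_j$ be the number of quadruples $p_1<\cdots<p_4$ in which $p_j$ has weight $m'$ and the others lie in $M$. Not all $n_j$ are zero. Put $x=q^m$ and $y=q^{m'}$. For each $j$ we add the three rows of~\eqref{eq:table} whose stems avoid $p_j$, and obtain
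\[
[z^\delta]\Delta=(1-y)\,W\cdot\bigl(n_1y(1+2x)+n_2x^2y-n_3x-n_4x^2(2+x)\bigr).
\]
Since this vanishes, the coefficient of $q^m$ gives $n_3=0$, and so
\[
y\,(n_1+2n_1x+n_2x^2)=x^2(2n_4+n_4x).
\]
This forces $n_4>0$, so the right side has two terms, with coefficients in the ratio $2:1$. The left side has at most one term if $n_1=0$. Otherwise its two lowest coefficients are in the ratio $1:2$. Either way we have a contradiction.

\medskip\noindent\emph{Case 2: $n=4$.}
A forest that is not tame is now a path or a fork. Paths have $D=\sum_{i<j}k_ik_j$, and for a fork $D$ is smaller than this by $k_ck_d$. By Lemma~\ref{lem:tame}, the rows of~\eqref{eq:table} with any given value of $k_ck_d$ must sum to zero. The term $-x_1$ of row $12$ can cancel only against row $23$, so $k_3k_4=k_1k_4$. Thus $k_1=k_3$, and by reversal $k_2=k_4$. As $\bk$ is not constant, row $24$ is the only row with $k_ck_d=k_1^2$. It is nonzero, a contradiction.

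\medskip
In the remaining cases $n=5$, and we apply Lemma~\ref{lem:fork} with $\delta$ the least value of $D$ on any fork. By~\eqref{eq:forkD}, the forks attaining it are obtained by omitting a vertex $o$ of greatest weight and taking as stem two lightest vertices of the remaining four.

\medskip\noindent\emph{Case 3: $n=5$ and $M=\{2,4\}$.}
The stem is $\{2,4\}$. The choices $o=3,1,5$ use rows $23,13,24$, with lowest terms $q^{k_1}$, $-q^{m+k_3}$ and $q^{k_1+k_3}$. The first choice occurs only if $k_1\leq k_3$. Hence the lowest terms that occur have distinct degrees, and $[z^\delta]\Delta\neq0$.

\medskip\noindent\emph{Case 4: $n=5$ and $M=\{3\}$.}
Let $\beta$ be the least weight exceeding $m$, and let $S=\{i:k_i=\beta\}$. The stem is $\{3,s\}$ with $s\in S\setminus\{o\}$. For $o\in\{1,2\}$ put $e=3-o$, and for $o\in\{4,5\}$ put $g=9-o$. From~\eqref{eq:table}, the lowest terms are
\[
\renewcommand{\arraystretch}{1.2}
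\begin{array}{llll}
o\in\{1,2\}:\quad & -q^{\beta}\ \ (s=e), & q^{k_e}\ \ (s=4), & q^{k_e+k_4}\ \ (s=5),\\
o\in\{4,5\}: & -q^{\beta+k_2}\ \ (s=1),\quad & q^{k_1}\ \ (s=2),\quad & q^{k_1+k_2}\ \ (s=g).
\end{array}
\]
Up to reversal, there are three possibilities for $S$.

(a) \emph{$S$ contains $1$ and $2$.} Some $o\in\{4,5\}$ occurs, and each such $o$ contributes $1$ to the coefficient of $q^\beta$. A choice $o\in\{1,2\}$ occurs only if $S=\{1,2,4,5\}$, and then contributes $-1+1=0$. So this coefficient is positive.

(b) \emph{$S$ is $\{1\}$, $\{2\}$, $\{2,5\}$ or $\{1,5\}$.} Here $o\notin S$. If some $o\in\{1,2\}$ occurs, then $-q^\beta$ appears and is the only term of its degree. When $S=\{1,5\}$ we can arrange this by reversal. Otherwise only $o\in\{4,5\}$ occurs. The lowest terms are then all negative if $S=\{1\}$, and all positive if $S=\{2\}$ or $\{2,5\}$, so they cannot cancel.

(c) \emph{$S=\{2,4\}$.} If $k_1\neq k_5$, we may assume $k_1<k_5$. Then $o=5$, and both lowest terms are positive. If $k_1=k_5$, then both $o=1$ and $o=5$ occur. Put $x=q^m$, $y=q^\beta$ and $w=q^{k_1}$. Let $U$ and $V$ be the values of $W$ for the forks with $r=3$ and with $v=3$, respectively. Adding rows $12$ and $23$ for $o=1$ to rows $23$ and $34$ for $o=5$ gives
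\[
[z^\delta]\Delta=(1-w)\bigl((yw-y^2)\,U+(w-xy^2)\,V\bigr).
\]
For the lowest terms to cancel we need $w=y^2$, and then $(1-y)U=(1-x)V$. But $U\equiv V\equiv1\pmod{q^\beta}$ and $m<\beta$, so the two sides differ at $q^m$.

\medskip
This proves the first assertion of the theorem. Together with Theorem~\ref{thm:inv}, it gives the second for $n\geq4$. For $n\leq2$ we have $\maj=\inv$ identically, which suffices by~\eqref{eq:depth}. For $n=3$ these statistics differ only on the paths $2\to1\to3$ and $2\to3\to1$, where $(\maj,\inv)$ equals $(k_1+k_3,k_1)$ and $(k_1,2k_1)$, respectively. Counting colourings, we get
\begin{equation}\label{eq:three}
\sum_{F\in\R_\bk}\bigl(q^{\maj(F)}-q^{\inv(F)}\bigr)
=k_2\,q^{k_1}\bigl(k_1(q^{k_3}-1)-k_3(q^{k_1}-1)\bigr).
\end{equation}
This vanishes only if $k_1=k_3$. In that case, exchanging the labels $1$ and $3$ on these two paths and fixing all other forests takes $(\Maj,\Comaj,\maj,\comaj)$ to $(\Inv,\Coinv,\inv,\coinv)$. \qed

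\end{document}
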